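# Deciding whether instruments are weak when there are several endogenous regressors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Stock–Yogo tests call instruments weak if the worst-case bias of two-stage least squares, or the worst-case size of the Wald test, exceeds a tolerance. With several endogenous regressors, their critical values rest on the conjecture that both criteria are nonincreasing in every eigenvalue of the concentration matrix. We prove the conjecture for bias. We disprove it for size, for every nominal level, every number $n\ge2$ of endogenous regressors and every number $K\ge n$ of instruments. In particular, the published 5% test with critical value 7.03, for two regressors and two instruments, has size above 22%. We give a replacement that is valid at every tolerance. For small tolerances we find the least favorable configuration and the smallest valid critical value. The proofs condition on the columns that carry the nuisance parameters and work in their Gram–Schmidt frame.

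*AMS subject classifications.* Primary 62F03; secondary 62H15, 62P20.

*Key words and phrases.* Cragg–Donald statistic, least favorable distribution, noncentral Wishart matrix, two-stage least squares, weak instruments.

## 1. Introduction

Stock and Yogo (2005) gave two quantitative definitions of weak instruments, one through the bias of two-stage least squares (TSLS) and one through the size of the Wald test. For each they tabulated critical values for the statistic of Cragg and Donald (1993). With $n$ endogenous regressors, both criteria depend on all $n$ eigenvalues of a concentration matrix, but the tables are computed with the eigenvalues set equal. The justification is numerical evidence that neither criterion increases when an eigenvalue does. We call these two assertions the monotonicity conjectures.

The tables are now standard software output; see Andrews, Stock and Sun (2019) for a survey. For $n=1$, Skeels and Windmeijer (2018) put the bias table on an analytic footing, and Lee et al. (2022) and Angrist and Kolesár (2024) studied the size of the $t$ test with one instrument. For $n\ge2$, Skeels and Windmeijer gave second-order approximations to the bias, and Sanderson and Windmeijer (2016) treated the limit in which a single direction is weak. Lewis and Mertens (2025), extending Montiel Olea and Pflueger (2013), built a heteroskedasticity-robust test on a second-order approximation to the bias. To our knowledge, neither conjecture has been proved or refuted for $n\ge2$.

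This paper settles both. The bias conjecture is true, so the TSLS bias tables are valid, and their critical values can even be lowered. The size conjecture is false: strengthening the instruments in one direction can make the Wald test reject a true hypothesis more often. When the smallest eigenvalue is large, the worst case at conventional levels has all the other eigenvalues infinite. We use this to construct valid tests.

Our method comes from Li and Hsing (2010), who used it to test the dimension of an effective dimension reduction space. In their Proposition 3.2, the nuisance columns of a Gaussian matrix are held fixed, and the other columns are written in a Gram–Schmidt frame built from them. The new coordinates are again independent normal variables, and the statistic is bounded by one whose law is that of the well-identified case. We apply this device to the bias, to the Cragg–Donald statistic and to the Wald statistic. In the last case we also evaluate the term that the bound discards, and this term is what refutes the conjecture.

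Section 2 sets out the model and the conjectures. Section 3 contains the main results, and Section 4 examines some published critical values. The proofs are in the Appendix.

## 2. Model assumptions and preliminaries

### 2.1. The weak-instrument limit

Consider the homoskedastic linear instrumental variables model with $n$ endogenous regressors and $K\ge n$ instruments. Like Stock and Yogo, we work in the limit experiment of Staiger and Stock (1997), in which the first-stage coefficients shrink at the root of the sample size. After standardization, it consists of a $K$-vector $s$ and a $K\times n$ matrix
$$X=M+V.$$
Here $M$ is fixed, and the rows of $(s,V)$ are independent centered normal vectors with covariance $\begin{pmatrix}1&\rho'\\ \rho&I_n\end{pmatrix}$. The vector $\rho$, with $|\rho|<1$, measures endogeneity.

The standardized TSLS error, the Wald statistic for the true coefficient vector, and $K$ times the Cragg–Donald statistic converge in law to
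$$\Delta=(X'X)^{-1}X's,\qquad W=\frac{\Delta'X'X\Delta}{1-2\rho'\Delta+|\Delta|^2},\qquad G=\lambda_{\min}(X'X).\tag{2.1}$$

The concentration matrix is $\Lambda=M'M$; Stock and Yogo use $\Lambda/K$. Its eigenvalues are $\ell_1\le\dots\le\ell_n$. By orthogonal invariance we take $\Lambda$ diagonal and $M=U\Lambda^{1/2}$, where $U$ consists of the first $n$ columns of $I_K$. Put
$$d=K-n,\qquad \nu=d+1,\qquad \Sigma=I_n-\rho\rho'.$$
We write $\chi^2_k(\delta)$ for a chi-squared variable with noncentrality $\delta$, and $e_j$ for a coordinate vector.

### 2.2. The two criteria

If $K\ge n+1$, then $\mathbb E\Delta=h\rho$, where $h=\mathbb E\{(X'X)^{-1}X'V\}$. In the same units the bias of ordinary least squares is $\rho$. The worst-case relative bias is therefore the operator norm
$$B(\Lambda)=\|h\|.$$
Let $c$ be the upper $\alpha$ quantile of $\chi^2_n$, where $0<\alpha<1$. The rejection rate of the Wald test and its worst case are
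$$R(\Lambda,\rho)=\mathbb P(W>c),\qquad R(\Lambda)=\sup_\rho R(\Lambda,\rho).$$
For nonsingular $\Lambda$, Proposition 3.3 below shows that $R(\Lambda,\cdot)$ extends continuously to $|\rho|=1$, and we allow that case.

Given a tolerance $b$ or $r$, the hypothesis of weak instruments is $B(\Lambda)\ge b$ or $R(\Lambda)\ge r$. Define
$$\delta_B=\sup\{\delta:B(\delta I)\ge b\},\qquad \delta_R=\sup\{\delta:R(\delta I)\ge r\}.$$
The Stock–Yogo test of nominal level $\gamma$ rejects weakness when $G$ exceeds the upper $\gamma$ quantile of $\chi^2_K(\delta_B)$ or $\chi^2_K(\delta_R)$, respectively. The conjectures behind it are as follows.

**(M1)** $B(\Lambda)$ is nonincreasing in each eigenvalue of $\Lambda$.

**(M2)** $R(\Lambda)$ is nonincreasing in each eigenvalue of $\Lambda$.

### 2.3. A comparison of singular values

The proof of (M1) uses a theorem of Śniady (2002), in the real rectangular form given by Banks et al. (2020, Section 1.3). Let $\sigma_i$ denote the $i$th largest singular value.

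**Theorem 2.1.** *Let $A_1,A_2$ be real $p\times k$ matrices, $k\le p$, each with distinct singular values, such that $\sigma_i(A_1)\le\sigma_i(A_2)$ for all $i$. Then two $p\times k$ matrices $\Gamma_1,\Gamma_2$, each with independent standard normal entries, can be coupled so that almost surely $\sigma_i(A_1+\Gamma_1)\le\sigma_i(A_2+\Gamma_2)$ for all $i$.*

## 3. Deciding whether the instruments are weak

### 3.1. Tests based on bias

Define $b_2(\theta)=e^{-\theta/2}$, and $b_\nu(\theta)=(\nu-2)\,\mathbb E\{1/\chi^2_\nu(\theta)\}$ for $\nu\ge3$. This is the relative bias with one regressor and $\nu$ instruments [Richardson (1968), Skeels and Windmeijer (2018)]. Let $\xi_j\in[0,1]$ be the squared distance from $e_j$ to the span of the columns of $X$ other than the $j$th.

**Theorem 3.1.** *Let $K\ge n+1$. The matrix $h$ is diagonal, with*
$$h_{jj}=\mathbb E\,b_\nu(\ell_j\xi_j).$$
*Each $h_{jj}$ is positive and is nonincreasing in every eigenvalue of $\Lambda$. Hence* (M1) *holds.*

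The next result is a noncentral form of the bound of Li and Hsing (2010). For $\delta=0$ it is the bound of Guggenberger et al. (2012), and the limit law appears in Sanderson and Windmeijer (2016). From now on, write
$$\Lambda_{\delta,\ell}=\operatorname{diag}(\delta,\ell,\dots,\ell).$$

**Proposition 3.2.** *If $\ell_1\le\delta$, then $G$ is stochastically bounded by $\chi^2_\nu(\delta)$. Under $\Lambda_{\delta,\ell}$, $G$ converges in law to $\chi^2_\nu(\delta)$ as $\ell\to\infty$.*

By Theorem 3.1, $B(\Lambda)\ge b$ implies $\ell_1\le\delta_B$. So the Stock–Yogo bias test has level $\gamma$. It keeps that level when $\chi^2_K(\delta_B)$ is replaced by the stochastically smaller $\chi^2_{K-n+1}(\delta_B)$.

### 3.2. Tests based on the size of the Wald test

The matrix $T=X-s\rho'$ is independent of $s$, a fact familiar from Kleibergen (2002) and Moreira (2003). For nonsingular $\Lambda$, let $T=QL$ be its Gram–Schmidt factorization, with $Q'Q=I_n$. Put
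$$g=Q's,\qquad q=|s|^2-|g|^2,\qquad a=(L')^{-1}\rho,\qquad C=(L')^{-1}\Sigma L^{-1}.$$
Then
$$|a|^2=\rho'(T'T)^{-1}\rho,\qquad \operatorname{tr}C=\operatorname{tr}\{\Sigma(T'T)^{-1}\}.\tag{3.1}$$

**Proposition 3.3.** *Given $T$, the variables $g\sim N(0,I_n)$ and $q\sim\chi^2_d$ are independent, and*
$$W=\frac{D\{D(|g|^2+q)-q\}}{\tau^2+v'Cv},\tag{3.2}$$
*where $\tau=1+a'g$, $D=\tau^2+q|a|^2$ and $v=\tau g+qa$. The probability $\Psi(a,C)$ that* (3.2) *exceeds $c$ is continuous in $(a,C)$, and $R(\Lambda,\rho)=\mathbb E\Psi(a,C)$.*

Since $C$ is nonnegative definite, $\Psi(a,C)\le\Psi(a,0)$, and the right side depends only on $|a|$. Define
$$R_*(\delta)=\Psi(\delta^{-1/2}e_1,0).$$
Lemma 1 in the Appendix expresses this as an integral. When $K=n$ it is simply
$$R_*(\delta)=\mathbb P\{|g|^2(1+g_1/\sqrt\delta)^2>c\}.\tag{3.3}$$
With $f$ the $\chi^2_n$ density, set
$$\kappa=\frac{c^2f(c)}{n},\qquad A=\frac{cf(c)}{n}\bigl\{c(c-n-3)+d(2c+d-1)\bigr\}.$$

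**Theorem 3.4.** *As $\ell_1\to\infty$, uniformly in $\ell_2,\dots,\ell_n$ and $\rho$,*
$$R(\Lambda,\rho)=\alpha+A\,\rho'\Lambda^{-1}\rho-\kappa\operatorname{tr}(\Sigma\Lambda^{-1})+o(1/\ell_1).\tag{3.4}$$
*Consequently,*
$$R(\Lambda)=\alpha+\frac{(A+\kappa)_+}{\ell_1}-\kappa\sum_{j=1}^n\frac1{\ell_j}+o(1/\ell_1).\tag{3.5}$$
*For all $\alpha$ and all $K\ge n\ge2$, we have $R(\Lambda_{\delta,2\delta})>R(\delta I)$ for every sufficiently large $\delta$. Hence* (M2) *is false.*

The expansion suggests that the worst case has $\ell_2=\dots=\ell_n=\infty$. The following result shows that this holds exactly, with no remainder, once $\ell_1$ is large.

**Theorem 3.5.** *Suppose that $A>0$, which is the case whenever $n\ge2$ and $\alpha\le0.08$. There is a finite $\delta_0=\delta_0(n,K,\alpha)$ such that $R_*$ decreases strictly to $\alpha$ on $[\delta_0,\infty)$ and*
$$R(\Lambda,\rho)\le R_*(\ell_1)-\tfrac12\kappa\operatorname{tr}(\Sigma\Lambda^{-1})\qquad\text{whenever }\ell_1\ge\delta_0.$$
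*Moreover,*
$$\sup_{\ell_1\ge\delta}R(\Lambda)=R_*(\delta)\qquad\text{for every }\delta\ge\delta_0.$$

We also need a bound that holds at every instrument strength. Let $\bar R(x)=\sup_{\delta\ge x}R_*(\delta)$ for $x>0$, and $\bar R(0)=1$. Let $\zeta$ be the squared operator norm of an $n\times n$ standard normal matrix, and put
$$R^+(\delta)=\mathbb E\,\bar R\{(\delta-\zeta)_+\}.$$

**Theorem 3.6.** *For every $\delta>0$, $R(\Lambda_{\delta,\ell},\rho)\to R_*(\delta)$ as $\ell\to\infty$ and $\rho\to e_1$. Moreover,*
$$\bar R(\delta)\le\sup_{\ell_1\ge\delta}R(\Lambda)\le R^+(\delta).$$

The two bounds differ only through the shift $\zeta$, whose law does not depend on $K$ or $\delta$. These results give the following tests of the hypothesis $\mathcal N_r=\{\Lambda:R(\Lambda)\ge r\}$, where $\alpha<r<1$.

**Corollary 3.7.**

(i) *There is a $\delta$ with $R^+(\delta)<r$. For any such $\delta$, rejecting when $G$ exceeds the upper $\gamma$ quantile of $\chi^2_\nu(\delta)$ is a test of $\mathcal N_r$ with level $\gamma$.*

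(ii) *Suppose that $A>0$ and $r<R_*(\delta_0)$. Let $\delta_*>\delta_0$ solve $R_*(\delta_*)=r$. Then, for all $x$,*
$$\sup_{\Lambda\in\mathcal N_r}\mathbb P(G>x)=\mathbb P\{\chi^2_\nu(\delta_*)>x\}.$$
*Thus the upper $\gamma$ quantile of $\chi^2_\nu(\delta_*)$ is the smallest valid critical value.*

(iii) *If $A>0$ and $n\ge2$, the size of the Stock–Yogo test of $\mathcal N_r$ tends to one as $r\downarrow\alpha$.*

### 3.3. Discussion

(a) The two criteria differ because weakness in one direction has two effects. It reduces the effective strength of the other directions by the factors $\xi_j$, which increases the bias. It also inflates the estimated error variance through $v'Cv$ in (3.2), which lowers the Wald statistic. The bias does not involve the second effect, whereas for the size it dominates when $\ell_1$ is large.

(b) Expansions like (3.4), for a fixed shape of $\Lambda$, are classical; see Rothenberg (1984). They cannot give Theorem 3.5, because the term $\operatorname{tr}(\Sigma\Lambda^{-1})$ may be far smaller than their remainder. Lemma 4 supplies an upper bound whose error is proportional to that term.

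(c) We have not computed $\delta_0$, and we do not claim that $R_*$ is the exact worst case for small $\delta$. Tolerances outside the range of Corollary 3.7(ii) are covered by part (i), which may be conservative.

(d) Stock and Yogo also give tables for limited information maximum likelihood (LIML) and for Fuller's estimator. The next section shows that some LIML entries fail as well. We do not treat Fuller's estimator or heteroskedastic errors.

## 4. A numerical example

Take $n=2$ and $\alpha=0.05$. Then $c=2\log20\approx5.991$. For $K=2$, the coefficient of $1/\delta$ in (3.5) is $\kappa(c-6)<0$ at $\Lambda=\delta I$. It tends to $\kappa(c-5)\approx0.44$ when $\ell_1=\delta$ and $\ell_2/\delta\to\infty$. Equal eigenvalues therefore give the wrong sign for the distortion. The failure also occurs at the tabulated tolerance $r=0.10$.

**Proposition 4.1.** *Let $n=2$, $\alpha=0.05$ and $\Lambda=\operatorname{diag}(9,\ell)$. For every $K\ge2$, the rejection rate of the LIML Wald test converges, as $\ell\to\infty$ and $\rho\to e_1$, to a limit greater than $0.1005$. For $K=2$ the same holds for TSLS.*

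For large $\ell$, these instruments are weak in the sense of the 10% size criterion. By Proposition 3.2, the probability that $G$ exceeds $x$ tends to
$$\mathbb P\{\chi^2_{K-1}(9)>x\}\ge1-\Phi(\sqrt x-3),$$
where $\Phi$ is the standard normal distribution function. Table 1 applies this to the published critical values. For $K=2$, it also shows that any valid 5% critical value for $G/2$ exceeds $10.78$.

**Table 1.** *Stock–Yogo tests of nominal level 0.05, for $n=2$ and $r=0.10$*

| Estimator | $K$ | Published critical value for $G/K$ | Actual size exceeds |
|---|---|---|---|
| TSLS and LIML | 2 | 7.03 | 0.22 |
| LIML | 3 | 5.44 | 0.14 |
| LIML | 4 | 4.72 | 0.08 |

## Appendix: Proofs

Constants implied by $O$ and $o$ depend only on $n$, $K$ and $\alpha$.

### A.1. Proofs of Theorem 3.1 and Proposition 3.2

Let $x_j=\sqrt{\ell_j}\,e_j+v_j$ be the $j$th column of $X$. Let $P_j$ project onto the orthogonal complement of the other columns. Condition on those columns, and complete their Gram–Schmidt frame to a basis of $\mathbb R^K$. In the last $\nu$ coordinates, $P_jv_j$ becomes $z$ and $P_jx_j$ becomes $\mu+z$, where
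$$z\sim N(0,I_\nu),\qquad |\mu|^2=\ell_j|P_je_j|^2=\ell_j\xi_j.\tag{A.1}$$

**Proof of Theorem 3.1.** The $j$th row of $(X'X)^{-1}X'$ is $(P_jx_j)'/|P_jx_j|^2$. Since $\nu\ge2$, (A.1) shows that its norm has a finite moment of order $3/2$. By Hölder's inequality, $h$ exists.

Changing the signs of row $j$ and column $j$ of $V$ preserves its law and induces the same change in $X$. It reverses the off-diagonal entries in row $j$ and column $j$ of $(X'X)^{-1}X'V$. Hence $h$ is diagonal.

By (A.1), $h_{jj}$ is the expectation of $x'z/|x|^2$ with $x=\mu+z$. Fix $\mu$, and put $\theta=|\mu|^2$ and
$$\phi(t)=\mathbb E e^{-t|x|^2/2}=(1+t)^{-\nu/2}\exp\Bigl\{-\frac{\theta t}{2(1+t)}\Bigr\}.$$
Gaussian integration by parts gives $\mathbb E(x'z\,e^{-t|x|^2/2})=\nu\phi(t)+2t\phi'(t)$. Integrating over $t$, we obtain
$$\mathbb E\frac{x'z}{|x|^2}=\frac{\nu-2}{2}\int_0^\infty\phi(t)\,dt+\lim_{t\to\infty}t\phi(t)=b_\nu(\theta),$$
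where the first term is absent if $\nu=2$. This proves the formula for $h_{jj}$. It also shows that $b_\nu$ is positive, bounded, continuous and decreasing.

The law of $\xi_j$ does not involve $\ell_j$, so $h_{jj}$ is nonincreasing in $\ell_j$. For the other eigenvalues, delete column $j$ of $X$. Let $y'$ be row $j$ of the resulting matrix, and let $Y$ consist of the remaining rows. Then $y\sim N(0,I_{n-1})$ is independent of $Y$, and $\mathbb EY$ has singular values $\sqrt{\ell_i}$, $i\ne j$. Moreover,
$$\xi_j=\min_w\{(1-y'w)^2+|Yw|^2\}=\frac1{1+y'(Y'Y)^{-1}y}\overset d=\Bigl\{1+\sum_{i=1}^{n-1}\frac{y_i^2}{\sigma_i(Y)^2}\Bigr\}^{-1}.$$
The last expression increases with every $\sigma_i(Y)$. By Theorem 2.1, $\xi_j$ increases stochastically with each $\ell_i$, $i\ne j$; ties among the eigenvalues are handled by continuity. Thus $h_{jj}$ is nonincreasing in these eigenvalues too, and so is $B=\max_jh_{jj}$. ∎

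**Proof of Proposition 3.2.** The first diagonal entry of $(X'X)^{-1}$ is $|P_1x_1|^{-2}$, so $G\le|P_1x_1|^2$. By (A.1), the right side is conditionally $\chi^2_\nu(\ell_1\xi_1)$, and $\ell_1\xi_1\le\delta$.

Under $\Lambda_{\delta,\ell}$, hold $V$ fixed and divide the last $n-1$ columns of $X$ by $\sqrt\ell$. The result converges to $(x_1,e_2,\dots,e_n)$, which has full rank almost surely. Hence
$$(X'X)^{-1}\to e_1e_1'/|Px_1|^2,\tag{A.2}$$
where $P$ sets coordinates $2,\dots,n$ to zero. So $G\to|Px_1|^2\sim\chi^2_\nu(\delta)$. ∎

### A.2. Proofs of Proposition 3.3 and Theorem 3.6

We may write
$$T=U\Lambda^{1/2}+\Gamma\Sigma^{1/2},\tag{A.3}$$
where $\Gamma$ is a $K\times n$ standard normal matrix independent of $s\sim N(0,I_K)$. For nonsingular $\Lambda$, $\det(T'T)$ is a polynomial in $\Gamma$ that is nonzero at $\Gamma=0$. So $T$ has full rank almost surely.

**Proof of Proposition 3.3.** The conditional law of $(g,q)$ follows from the independence of $s$ and $T$. Put $\tilde X=XL^{-1}=Q+sa'$. Then
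$$\tilde X'\tilde X=I+ga'+ag'+|s|^2aa',\qquad \tilde X's=g+|s|^2a.$$
We have $a'v=D-\tau$ and $g'v=\tau|s|^2-q$. Substitution gives $\tilde X'\tilde Xv=D\tilde X's$, so that $L\Delta=v/D$. It follows that
$$\Delta'X'X\Delta=|s|^2-q/D,\qquad 1-\rho'\Delta=\tau/D,\qquad \Delta'\Sigma\Delta=v'Cv/D^2.$$
The denominator of $W$ equals $(1-\rho'\Delta)^2+\Delta'\Sigma\Delta$, which proves (3.2).

For fixed $(a,C)$, (3.2) is a nonconstant rational function of $(g,q)$, or of $g$ alone if $d=0$. It therefore has no atom. Continuity of $\Psi$ follows by dominated convergence. ∎

**Proof of Theorem 3.6.** Under $\Lambda_{\delta,\ell}$, let $\ell\to\infty$ and $\rho\to e_1$. The first column of $T$ tends to $\sqrt\delta\,e_1$. The argument for (A.2) gives $(T'T)^{-1}\to e_1e_1'/\delta$, and so by (3.1),
$$|a|^2\to1/\delta,\qquad C\to0\qquad\text{almost surely}.\tag{A.4}$$
The continuity of $\Psi$ yields the first assertion, and hence the lower bound.

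For the upper bound, let $\ell_1\ge\delta$ and $\rho\neq0$. By (3.1),
$$|a|^{-1}=\min\{|Tw|:\rho'w=1\}.$$
If $\rho'w=1$, then $|w|\ge1$ and $|\Sigma^{1/2}w|^2=|w|^2-1$. Put $\zeta=\|U'\Gamma\|^2$. When $\zeta<\delta$, (A.3) gives
$$|Tw|\ge|U'Tw|\ge\sqrt\delta\,|w|-\sqrt\zeta\sqrt{|w|^2-1}\ge\sqrt{\delta-\zeta}.$$
Therefore $\Psi(a,C)\le R_*(|a|^{-2})\le\bar R\{(\delta-\zeta)_+\}$. Now take expectations. The case $\rho=0$ follows by continuity. ∎

### A.3. Proofs of Theorems 3.4 and 3.5

We first remove $q$ from the numerator of (3.2) by a change of variables.

**Lemma 1.** *Let $a=te_1$ and $\delta=t^{-2}$, with $t>0$. For $q<\delta$, put*
$$\omega=(1-q/\delta)^{1/2},\qquad \sigma=t/\omega,\qquad J=\operatorname{diag}(1/\omega,1,\dots,1).$$
*Let $w=\omega^{d-1}|1+\sigma g_1|^d$ for $q<\delta$, and $w=0$ otherwise. Then*
$$\Psi(a,C)=\mathbb E\bigl[w\,\mathbf 1\{|g|^2(1+\sigma g_1)^2>c(1+g'JCJg)\}\bigr].$$
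*Also $\mathbb Ew=1$, and $|g|^2+q$ is $\chi^2_K$ under the probability weighted by $w$.*

**Proof.** For $d=0$ this is (3.2), so let $d\ge1$. Write $q=|z_\perp|^2$, where $z=(g_1,z_\perp)$ is standard normal in $\mathbb R^\nu$. Put
$$\sqrt\delta\,e_1+z=\varrho\,\theta,$$
with $\varrho\in\mathbb R$, $|\theta|=1$ and $\theta_1>0$. Introduce
$$\hat g_1=z'\theta=\varrho-\sqrt\delta\,\theta_1,\qquad y=\sqrt\delta\,\theta_\perp,\qquad \hat q=|y|^2,\qquad \hat g=(\hat g_1,g_2,\dots,g_n).$$
Evaluate $\omega$, $\sigma$ and $J$ at $\hat q$, so that $\omega=\theta_1$. Then
$$|z|^2=\hat g_1^2+\hat q,\qquad t\varrho=\omega(1+\sigma\hat g_1),\qquad dz=|t\varrho|^d\,\omega^{-1}\,d\hat g_1\,dy.$$
Thus the law of $(\hat g,\hat q)$ is that of $(g,q)$ weighted by $w$, and $|\hat g|^2+\hat q=|s|^2$.

In the new variables,
$$D=(t\varrho)^2,\qquad \tau=t\varrho\,\omega,\qquad q=D\hat q,\qquad v=\tau J\hat g.$$
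So (3.2) becomes $|\hat g|^2(1+\sigma\hat g_1)^2/(1+\hat g'JCJ\hat g)$. ∎

**Lemma 2.** *For large $\delta$, $R_*$ is twice continuously differentiable, and*
$$\frac{d^i}{d\delta^i}\Bigl\{R_*(\delta)-\alpha-\frac A\delta\Bigr\}=O(\delta^{-2-i}),\qquad i=0,1,2.$$

**Proof.** Put $m=(d-1)/2$ and
$$F(\sigma)=\mathbb E\bigl[|1+\sigma g_1|^d\,\mathbf 1\{|g|\,|1+\sigma g_1|\le\sqrt c\}\bigr],\qquad k(x)=x^mF(x^{-1/2}).$$
By Lemma 1,
$$1-R_*(\delta)=\delta^{-m}\,\mathbb E\{k(\delta-q);\,q<\delta\}.\tag{A.5}$$

*Smoothness of $F$.* Let $p$ be the density of $|g|$, extended evenly to $\mathbb R$. Then $F(\sigma)=\mathbb E\,j(\sigma\theta_1)$, where $\theta$ is uniform on the unit sphere of $\mathbb R^n$ and
$$j(t)=\frac12\int_{\mathbb R}|1+tx|^d\,\mathbf 1\{|x(1+tx)|\le\sqrt c\}\,p(x)\,dx.$$
Suppose that $|t|<1/(4\sqrt c)$. The domain of integration consists of the interval $I_t=[-x(-t),x(t)]$, where
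$$x(t)=\frac{2\sqrt c}{1+\sqrt{1+4t\sqrt c}}=\sqrt c-ct+2c^{3/2}t^2+O(t^3),$$
together with its image under $x\mapsto-1/t-x$ when $t\neq0$.

On $I_t$ we have $1+tx>0$, and the endpoints are analytic and stay away from zero. So $I_t$ contributes a smooth function of $t$. Its image contributes
$$\tfrac12|t|^d\int_{I_t}|x|^d\,p(1/t+x)\,dx.$$
This is smooth for $t\ne0$. By the Gaussian decay of $p$, it tends to zero with all its derivatives as $t\to0$. Hence $j$ and $F$ are even and infinitely differentiable near zero.

*Expansion of $F$.* The coefficient of $t^2$ in $j$ is the same as in $\int_0^{x(t)}(1+tx)^dp(x)\,dx$, namely
$$\binom d2\int_0^{\sqrt c}x^2p(x)\,dx+(2-d)\,c^{3/2}p(\sqrt c)+\frac{c^2}2p'(\sqrt c).$$
We use the identities
$$\frac{p'(x)}{p(x)}=\frac{n-1}x-x,\qquad \sqrt c\,p(\sqrt c)=2cf(c),\qquad \int_0^{\sqrt c}x^2p(x)\,dx=n(1-\alpha)-2cf(c).$$
They reduce the coefficient to $n\{md(1-\alpha)-A\}$. Since $\mathbb E\theta_1^2=1/n$,
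$$k(x)=(1-\alpha)x^m+\{md(1-\alpha)-A\}x^{m-1}+k_1(x),\tag{A.6}$$
where $k_1^{(i)}(x)=O(x^{m-2-i})$ as $x\to\infty$. For $d=0$ we have $q=0$, and the lemma follows.

*The convolution.* Let $d\ge1$. Near zero, $k(x)=O(x^{-1/2})$. So $k=k_0+k_\infty$, where $k_0$ is integrable with compact support, and $k_\infty$ is smooth and vanishes on $(-\infty,1]$.

The convolution of $k_0$ with the $\chi^2_d$ density is exponentially small in $\delta$, as are its derivatives. The $i$th derivative of the other convolution is $\mathbb Ek_\infty^{(i)}(\delta-q)$, to which the event $q>\delta/2$ contributes an exponentially small amount. On $q\le\delta/2$, apply Taylor's formula to (A.6) and use $\mathbb Eq=d$. This gives
$$\mathbb Ek_\infty^{(i)}(\delta-q)=\frac{d^i}{d\delta^i}\{(1-\alpha)\delta^m-A\delta^{m-1}\}+O(\delta^{m-2-i}).$$
Substitution in (A.5) completes the proof. ∎

Put $\psi(u)=R_*(1/u)$ and $\psi(0)=\alpha$, so that $\Psi(a,0)=\psi(|a|^2)$. By Lemma 2, as $u\downarrow0$,
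$$\psi(u)=\alpha+Au+O(u^2),\qquad \psi'(u)=A+O(u),\qquad \psi''(u)=O(1).\tag{A.7}$$

The next lemma evaluates the effect of the term $v'Cv$.

**Lemma 3.** *As $(a,C)\to0$ with $C$ nonnegative definite,*
$$\Psi(a,0)-\Psi(a,C)=\{\kappa+o(1)\}\operatorname{tr}C+\epsilon(a,C),\qquad 0\le\epsilon(a,C)=O(|a|^4).$$

**Proof.** Rotate so that $a=te_1$. If $t=0$, take $w=1$, $\sigma=0$, $J=I$ and $1/t=\infty$ below. By Lemma 1, the difference is the weighted probability of the event
$$c<|g|^2(1+\sigma g_1)^2\le c(1+g'JCJg).\tag{A.8}$$
Let $\epsilon$ be the contribution from $\max(|g|^2,q)>1/t$. It lies between $0$ and $\mathbb P(\chi^2_K>1/t)=O(t^4)$.

On the complementary region, $\omega\to1$ and $\sigma|g|\to0$ uniformly. There (A.8) forces $|g|^2\le4c$, once $t$ and $C$ are small, and $w=1+o(1)$.

Fix $q\le1/t$ and the direction $\theta=g/|g|$. Write $x=|g|$ and $\beta=\theta'JCJ\theta$. Both $x^2(1+\sigma\theta_1x)^2$ and $x^2(1+\sigma\theta_1x)^2-c\beta x^2$ increase on $[0,2\sqrt c]$. So (A.8) describes an interval $x_0<x\le x_1$, with both endpoints equal to $\sqrt c+o(1)$. By the mean value theorem,
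$$x_1-x_0=\frac{c\beta x_1^2}{2\sqrt c+o(1)}=\{\tfrac12c^{3/2}+o(1)\}\beta,$$
uniformly in $q$ and $\theta$. The weighted probability of the interval is therefore $\{c^2f(c)+o(1)\}\beta$.

The average of $\beta$ over $\theta$ is $\operatorname{tr}(JCJ)/n=\{1+o(1)\}\operatorname{tr}C/n$. Finally, $\mathbb P(q\le1/t)\to1$. ∎

**Lemma 4.** *Put $u=\rho'\Lambda^{-1}\rho$ and $\eta=\operatorname{tr}(\Sigma\Lambda^{-1})$. For each $\varepsilon>0$, if $\ell_1$ is sufficiently large, then for all $\ell_2,\dots,\ell_n$ and $\rho$,*
$$-(\kappa+\varepsilon)\eta-O(\ell_1^{-2})\le R(\Lambda,\rho)-\psi(u)\le-(\kappa-\varepsilon)\eta.$$

**Proof.** Note that $u\le1/\ell_1$ and $\eta\le n/\ell_1$. By (A.3), $T=(U+H)\Lambda^{1/2}$, where $H=\Gamma\Sigma^{1/2}\Lambda^{-1/2}$ is centered Gaussian. With $|H|$ the Frobenius norm, $\mathbb E|H|^2=K\eta$ and $\mathbb E|H|^8=O(\eta^4)$. The event $\mathcal E=\{|H|\le\ell_1^{-1/4}\}$ therefore satisfies
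$$\mathbb P(\mathcal E^c)=O(\eta^4\ell_1^2)=O(\eta/\ell_1).$$

On $\mathcal E$,
$$\{(U+H)'(U+H)\}^{-1}=I-U'H-H'U+O(|H|^2).$$
Put $y=\Lambda^{-1/2}\rho$, so that $|y|^2=u$. Then (3.1) gives
$$|a|^2=u-2y'U'Hy+O(u|H|^2),\qquad \operatorname{tr}C=\eta\{1+O(\ell_1^{-1/4})\}.$$
By (A.7),
$$\psi(|a|^2)=\psi(u)-2\psi'(u)\,y'U'Hy+O(u|H|^2).$$
The linear term has integral zero over $\mathcal E$, because $H\mapsto-H$ preserves both $\mathcal E$ and the law of $H$. Hence
$$\mathbb E\{\Psi(a,0);\mathcal E\}=\psi(u)+O(\eta/\ell_1).$$

By Lemma 3, $\mathbb E\{\Psi(a,0)-\Psi(a,C);\mathcal E\}$ equals $\{\kappa+o(1)\}\eta$ plus a nonnegative term of order $\ell_1^{-2}$. The event $\mathcal E^c$ contributes $O(\eta/\ell_1)$ to $R(\Lambda,\rho)$. Combining these estimates proves the lemma. ∎

**Proof of Theorem 3.4.** Lemma 4 and (A.7) give (3.4). Since $\eta=\operatorname{tr}\Lambda^{-1}-u$, and $u$ ranges over $[0,1/\ell_1]$, maximizing over $\rho$ gives (3.5). Therefore
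$$R(\Lambda_{\delta,2\delta})-R(\delta I)=\frac{(n-1)\kappa}{2\delta}+o(1/\delta).$$
For $n\ge2$, this is positive when $\delta$ is large. ∎

**Proof of Theorem 3.5.** By (A.7), $\psi$ is strictly increasing near zero. Since $u\le1/\ell_1$, Lemma 4 with $\varepsilon=\kappa/2$ gives the stated inequality. It follows that the supremum is at most $R_*(\delta)$. The reverse inequality is part of Theorem 3.6.

It remains to show that $A>0$ for $n\ge2$ and $\alpha\le0.08$. It suffices that $c>n+3$, which follows if
$$\pi_n:=\mathbb P(\chi^2_n>n+3)>0.08.$$
We have $\pi_2=e^{-5/2}>0.082$ and $\pi_3>0.11$. Integration by parts gives
$$\pi_{n+2}-\pi_n=\frac{2(n+5)}{n}f(n+5)-\int_{n+3}^{n+5}f(x)\,dx.$$
Put $z=7/(n+5)$. On the range of integration, $-(\log f)'\le z/2$. So the integral is at most
$$2f(n+5)\,\frac{e^z-1}z\le\frac{2f(n+5)}{1-z/2}=\frac{2(n+5)}{n+3/2}\,f(n+5).$$
Hence $\pi_{n+2}>\pi_n$, and the claim follows by induction. ∎

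### A.4. Proof of Corollary 3.7

(i) The function $R^+$ is nonincreasing, and it tends to $\alpha$ by Lemma 2. If $R^+(\delta)<r$, then Theorem 3.6 shows that $\ell_1<\delta$ throughout $\mathcal N_r$. Apply Proposition 3.2.

(ii) By Theorem 3.5, $\ell_1\le\delta_*$ throughout $\mathcal N_r$, so Proposition 3.2 gives the upper bound. If $\delta_0\le\delta<\delta_*$, then $\Lambda_{\delta,\ell}\in\mathcal N_r$ for large $\ell$, by Theorem 3.6. Use the limit in Proposition 3.2, and let $\delta\uparrow\delta_*$.

(iii) As $r\downarrow\alpha$, Lemma 2 gives $(r-\alpha)\delta_*\to A$. By (3.5),
$$\limsup\,(r-\alpha)\delta_R\le\{A-(n-1)\kappa\}_+<A.$$
The Stock–Yogo critical value $x_r$ satisfies $\sqrt{x_r}\le\sqrt{\delta_R}+O_\gamma(1)$, and so $\limsup x_r/\delta_*<1$. Since $\chi^2_\nu(\delta_*)/\delta_*\to1$ in probability, the result follows from (ii). ∎

### A.5. Proof of Proposition 4.1

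*The limit.* In the limit experiment, the LIML error $\Delta$ minimizes
$$\frac{|s-X\Delta|^2}{1-2\rho'\Delta+|\Delta|^2}.$$
If $\hat k$ is the minimum, its Wald statistic is $\Delta'(X'X-\hat kI)\Delta/(1-2\rho'\Delta+|\Delta|^2)$; see Staiger and Stock (1997). For $K=n$, $\hat k=0$ and LIML coincides with TSLS.

Substitute $y=L\Delta/(1-\rho'\Delta)$, so that $1-\rho'\Delta=1/(1+a'y)$. The objective becomes
$$\frac{|g-y|^2+q}{1+y'Cy}.$$
Taking $y=g$ shows that $0\le\hat k\le q$. If $q\|C\|<1$, the minimizer is $y=(I-\hat kC)^{-1}g$, and $\hat k=|s|^2-g'y$. The first-order condition in $\Delta$ then gives
$$\Delta'(X'X-\hat kI)\Delta=\Delta'(X's-\hat k\rho)=\frac{y'\{g+(g'y)a\}}{1+a'y}=g'y.$$
The Wald statistic is thus $g'y\,(1+a'y)^2/(1+y'Cy)$. By (A.4), for every $K$ its rejection rate tends to
$$R_0=\mathbb P\{|g|^2(1+g_1/3)^2>c\},\qquad g\sim N(0,I_2).$$

*A lower bound for $R_0$.* Let $\vartheta$ be the angle between $g$ and $e_1$. It is uniform on $[0^\circ,180^\circ]$, and is independent of $|g|$, which satisfies $\mathbb P(|g|>x)=e^{-x^2/2}$. For $\vartheta\le100^\circ$, put
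$$u=\cos\vartheta,\qquad z=(1+4u\sqrt c/3)^{1/2},\qquad F=\exp\{-2c/(1+z)^2\}.$$
If $u\ge0$, rejection occurs exactly when $|g|>2\sqrt c/(1+z)$, which has probability $F$. If $u<0$, it occurs at least when
$$\frac{2\sqrt c}{1+z}<|g|<\frac{2\sqrt c}{1-z}.$$
The upper endpoint exceeds $14$, so this has probability at least $F-e^{-98}$.

The function $F$ increases with $u$. Differentiating twice shows that it is concave in $u$ wherever $(4+1/z)(1+z)^2\ge4c$. This holds for $z\ge1.35$, and hence for $\vartheta\le75^\circ$. Since the cosine is concave there, $F$ is concave in $\vartheta$ on $[0^\circ,75^\circ]$. It is decreasing in $\vartheta$ on $[75^\circ,100^\circ]$. Its values, rounded down, are as follows.

| $\vartheta$ (degrees) | 0 | 15 | 30 | 45 | 60 | 75 | 80 | 85 | 90 | 95 | 100 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $F$ | .2792 | .2729 | .2537 | .2213 | .1750 | .1159 | .0940 | .0718 | .0500 | .0296 | .0128 |

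The trapezoidal sum is a lower bound for the integral over the first range, and the right-endpoint sum is a lower bound over the second. Therefore
$$R_0\ge\frac{15\times1.12045+5\times0.2582}{180}-e^{-98}>0.1005.\qquad∎$$
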